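\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bb}{\mathbb}
\newcommand{\mb}{\mathbf}
\newcommand{\mca}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ho}[1]{\mathrm h(#1)}
\newcommand{\Mor}{\mathrm h(\mathscr C^{\Delta^1})}
\newcommand{\Stabr}{\mathsf{Stab}^{\mathsf r}\,}
\newcommand{\StabL}{\mathsf{Stab}_{\Lambda}\,}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\g}{\mathsf g}
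\newcommand{\sd}{\mathsf d}
\newcommand{\e}{\mathbf e}
\newcommand{\I}{\mathop{\mathfrak{Im}}\nolimits}

\title{On mutation and commutativity of gluing stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stability condition $\sigma$ on a stable infinity category gives two glued stability conditions $d_0^*\sigma$ and $d_1^*\sigma$ on the category of morphisms, and Kawatani joined them by a path when $\sigma$ is rational.
We prove that gluing two stability conditions from one connected component is a homotopy commutative operation, whose diagonal is homotopic to both $d_0^*$ and $d_1^*$.
It follows that these maps are divisible by two on all homotopy groups and kill all commutators. We show that they satisfy no further universal relation on fundamental groups.
On a component with finitely generated homology, they are homotopy equivalences onto a component only if both components are contractible.
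The proof rests on a result for arbitrary admissible semiorthogonal decompositions: mutation preserves the component of a glued stability condition if and only if the gluing functor is bounded with respect to mass.
\end{abstract}

\maketitle

\section{Introduction}

The stability conditions on a triangulated category $\mb D$ form a space whose local structure was determined by Bridgeland \cite{Bri}.
Much less is known about its homotopy type. It was long hoped to be contractible, but it can be disconnected, even for a smooth projective variety \cite{Nor}.
We work with the space $\Stabr\mb D$ of reasonable stability conditions, which is the setting of the gluing construction of Collins and Polishchuk \cite{CP}.
We also consider the subspace $\StabL\mb D$ of those satisfying the support property with respect to a lattice $\Lambda$ of finite rank.
Nothing is assumed about the rank of $K_0(\mb D)$.

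Let $\ms C$ be a stable infinity category and $\ms C^{\Delta^1}$ its category of morphisms.
Kawatani asked whether $\ho{\ms C}$ and $\Mor$ have homotopy equivalent spaces of stability conditions \cite[Problem 1.1]{Ka1}.
To compare them he glued a stability condition to itself along two semiorthogonal decompositions, which gives continuous maps
\[
d_0^*,\ d_1^*\colon \Stabr\ho{\ms C}\longrightarrow \Stabr\Mor .
\]
He then proved the following. For curves, see also \cite{MRR}.

\begin{thm}[{\cite[Theorem 1.3]{Ka2}}]\label{thm:Ka}
If $K_0(\ho{\ms C})$ has finite rank and $\sigma$ is rational, then $d_0^*\sigma$ and $d_1^*\sigma$ are joined by a path. Hence $d_0^*$ and $d_1^*$ agree on $\pi_0$ of the space of full stability conditions.
\end{thm}

The two decompositions used by Kawatani are mutations of each other, and their gluing functor is an equivalence. So Theorem \ref{thm:Ka} raises two questions.

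\begin{prob}\label{prob}
What do $d_0^*$ and $d_1^*$ do to the homotopy type of a component? For a general semiorthogonal decomposition, when does mutation preserve the component of a glued stability condition?
\end{prob}

Our main theorem concerns the first question.

\begin{thm}[=Theorems \ref{thm:comm} and \ref{thm:top}]\label{thm:A}
Let $\Sigma$ be a connected component of $\Stabr\ho{\ms C}$, and let $\Sigma'$ be the component containing $d_0^*\Sigma$.
Gluing defines a homotopy commutative map $\g\colon\Sigma\times\Sigma\to\Sigma'$ with $\g(\sigma,\sigma)=d_0^*\sigma$, and $d_1^*$ is homotopic to $d_0^*\colon\Sigma\to\Sigma'$. Moreover:
\begin{enumerate}
\item For every $n\geq1$ we have $\pi_n(d_0^*)=2\alpha_n$, where $\alpha_n\colon\pi_n(\Sigma)\to\pi_n(\Sigma')$ is a homomorphism with abelian image.
\item The pullback by $d_0^*$ of any class in $H^*(\Sigma';\bb F_2)$ is a square.
\item If $d_0^*$ has a left homotopy inverse, then all homotopy groups of $\Sigma$ are abelian and uniquely $2$-divisible. If in addition $H_*(\Sigma;\bb Z)$ is finitely generated, then $\Sigma$ is contractible.
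\end{enumerate}
The same holds for stability conditions with the support property.
\end{thm}

Thus, for a component with finitely generated homology, $d_i^*\colon\Sigma\to\Sigma'$ is a homotopy equivalence exactly when $\Sigma$ and $\Sigma'$ are both contractible.
We do not know whether finite generation can be dropped here.
Theorem \ref{thm:A} might suggest that $d_i^*$ is always null-homotopic on $\Sigma$. This is false, and for fundamental groups assertion (1) is the best possible statement.

\begin{thm}[=Theorem \ref{thm:sharp}]\label{thm:B}
Let $K$ be a finite connected simplicial complex and $a\in\pi_1(K)$. The following are equivalent.
\begin{enumerate}
\item For all $\ms C$, $\Lambda$ and all continuous $\gamma\colon K\to\StabL\ho{\ms C}$, the map $d_0^*\circ\gamma$ kills $a$.
\item $2[a]=0$ in $H_1(K;\bb Z)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:A} depends on the answer to the second question in Problem \ref{prob}.
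Let $\mb D=\langle\mb D_1,\mb D_2\rangle$ with $\mb D_1$ admissible and with gluing functor $\Phi\colon\mb D_2\to\mb D_1$.
Write $\gl$ for the gluing of \cite[Theorem 3.6]{CP} along this decomposition, and $\gl'$ for the gluing along its mutation $\langle\mb D_1^\perp,\mb D_1\rangle$.

\begin{thm}[=Theorem \ref{thm:mutation}]\label{thm:C}
Let $\Sigma_i$ be a component of $\Stabr\mb D_i$ and let $\sigma_i,\sigma_i'\in\Sigma_i$. Suppose that $\gl(\sigma_1,\sigma_2)$ and $\gl'(\sigma_1',\sigma_2')$ are defined. They are joined by a path if and only if
\[
\sup_{0\neq F\in\mb D_2}\frac{m_{\sigma_1}(\Phi F)}{m_{\sigma_2}(F)}<\infty,
\]
where $m$ denotes mass. In that case the two gluing maps $\Sigma_1\times\Sigma_2\to\Stabr\mb D$ are homotopic.
\end{thm}

Theorem \ref{thm:Ka} is the case in which $\Phi$ is an equivalence identifying $\sigma_2$ with a rational $\sigma_1$.
The supremum can be infinite even for rational and full stability conditions (Example \ref{ex:fail}).

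The proof has four steps.
\begin{enumerate}
\item[Step 1.] A slicing which is nearly compatible with a central charge can be corrected to a stability condition (\S\ref{sc:def}).
\item[Step 2.] Slicings on $\mb D_1$ and $\mb D_2$ always glue. When $\mb D_2$ is much heavier than $\mb D_1$, Step 1 applies for any relative position of the phases. This gives Theorem \ref{thm:C} (\S\ref{sc:path}).
\item[Step 3.] On $\Mor$, three mutations restore the decomposition but exchange the two stability conditions. The loop traced by a diagonal pair bounds a disc. This gives Theorem \ref{thm:A} (\S\ref{sc:comm}).
\item[Step 4.] For a suitable semisimple category, every point of $\Sigma'$ determines an integral $0$-cycle of degree two on $K$, up to bounded error. This gives Theorem \ref{thm:B} (\S\ref{sc:sharp}).
\end{enumerate}

Several ingredients have antecedents.
Step 1 adapts the proof of \cite[Theorem 7.1]{Bri}.
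Deforming away from a massless subcategory is the subject of \cite{BPPW}. The relation of such degenerations to mutations and to bounds on mass is part of the conjectural picture of Halpern-Leistner and Robotis \cite{HLR}.
Evangelatos and Haiden \cite{EH} prove the support property for glued stability conditions and give conditions for gluing after a mutation.
The disc in Step 3 is modelled on the family in \cite{Ka2}; for smooth proper categories, compare \cite{ALT}.
The topological argument for Theorem \ref{thm:A}(3) is the classical one for spaces with a mean \cite{Eck,EGH}.
Step 4 was suggested by the Gleason--Kahane--\.Zelazko theorem \cite{KZ}.

\section{Preliminaries}

Categories are essentially small and non-zero. We put $\e(\phi)=\exp(\sqrt{-1}\pi\phi)$.

\subsection{Stability conditions}
We follow \cite{Bri}. For a stability condition $\sigma=(Z,\cP)$, the mass $m_\sigma(E)$ is the sum of $|Z(A)|$ over the Harder--Narasimhan (HN) factors $A$ of $E$.
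For $U\colon K_0(\mb D)\to\bb C$, let $\|U\|_\sigma$ be the supremum of $|U(E)|/|Z(E)|$ over semistable $E$. Then $|U(E)|\le\|U\|_\sigma m_\sigma(E)$ for every $E$.
The distance between slicings is
\[
\sd(\cP,\cQ)=\inf\{t\geq0\mid \cQ(\phi)\subset\cP[\phi-t,\phi+t]\text{ for all }\phi\}.
\]
It is a generalized metric \cite[Lemma 6.1]{Bri}. A basic neighborhood of $\sigma$ consists of those $(W,\cQ)$ for which $\|W-Z\|_\sigma$ and $\sd(\cP,\cQ)$ are small.

One calls $\sigma$ \emph{reasonable} if $|Z|$ has a positive lower bound on semistable objects. The reasonable stability conditions form a union $\Stabr\mb D$ of components of the space of locally finite ones \cite[\S1]{CP}.
For $r>0$ and $t\in\bb R$ we put $\sigma\{r,t\}=(r\e(t)Z,\cP(\,\cdot-t))$. This operation multiplies masses by $r$ and raises phases by $t$.
We use the following facts.
\begin{enumerate}
\item[(S1)] Stability conditions $(Z,\cP)$ and $(Z,\cQ)$ with $\cQ(0,1]\subset\cP(-1,2]$ are equal \cite[Proposition 4.1]{CP}. This applies if $\sd(\cP,\cQ)<1$. Hence two continuous families over a connected space coincide if they have the same central charges and agree at one point.
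\item[(S2)] Given a locally finite $\sigma=(Z,\cP)$ and a sufficiently small $\epsilon>0$, every $W$ with $\|W-Z\|_\sigma<\sin\pi\epsilon$ is the central charge of a stability condition $(W,\cQ)$ with $\sd(\cP,\cQ)<\epsilon$ \cite[Theorem 7.1]{Bri}.
\item[(S3)] The topology is induced by the maximum of $\sd$ and $\sup_{E\ne0}|\log(m_\sigma(E)/m_\tau(E))|$ \cite[Proposition 8.1]{Bri}. In particular both are finite on each component.
\end{enumerate}

Let $v\colon K_0(\mb D)\to\Lambda$ be a surjection onto a lattice of finite rank.
The subspace $\StabL\mb D\subset\Stabr\mb D$ consists of those $\sigma$ for which $Z$ factors through $v$ and $\|v(E)\|\le Cm_\sigma(E)$ for some $C$ and all $E$.
This inequality is the support property. By (S3) it depends only on the component of $\sigma$.

\subsection{Semiorthogonal decompositions and their mutations}
Let $\mb D=\langle\mb D_1,\mb D_2\rangle$, so that $\Hom(\mb D_2,\mb D_1)=0$. Denote the projections by $\tau_1^L$ and $\tau_2^R$, as in \cite{Ka2}.
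We always assume that the inclusion of $\mb D_1$ also has a right adjoint $\tau_1^R$.
The gluing functor is $\Phi=\tau_1^R[1]|_{\mb D_2}$, and each $E\in\mb D$ gives a distinguished triangle
\begin{equation}\label{eq:tri}
\tau_1^RE\longrightarrow\tau_1^LE\longrightarrow\Phi(\tau_2^RE).
\end{equation}
The mutated decomposition is $\mb D=\langle\mb D_1^\perp,\mb D_1\rangle$. We identify $\mb D_1^\perp$ with $\mb D_2$ by the equivalence $\tau_2^R$. The projections of the mutated decomposition are then $\tau_2^R$ and $\tau_1^R$.

Let $\sigma_i=(Z_i,\cP_i)\in\Stabr\mb D_i$ have mass $m_i$. For $s\in[0,1]$ put
\[
W_s=(1-s)Z_1\tau_1^L+sZ_1\tau_1^R+Z_2\tau_2^R=Z_1\tau_1^L-sZ_1\Phi\tau_2^R+Z_2\tau_2^R .
\]
We say that $\gl(\sigma_1,\sigma_2)$ \emph{is defined} if $\Phi\cP_2(\theta,\theta+1]\subset\cP_1(\le\theta+1)$ for $\theta=0$ and for some $\theta=a\in(0,1)$.
By adjunction this is the hypothesis of \cite[Theorem 3.6]{CP}. That theorem gives a reasonable stability condition $\gl(\sigma_1,\sigma_2)$ with central charge $W_0$. Its heart is the extension closure of the two hearts, and both projections are $t$-exact. Its slicing $\cP$ satisfies $\cP_i(\phi)\subset\cP(\phi)$ by \cite[Proposition 2.2]{CP}.

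For the mutated decomposition the hypothesis becomes $\Phi\cP_2(\theta,\theta+1]\subset\cP_1(>\theta+1)$. It gives $\gl'(\sigma_1,\sigma_2)$, with central charge $W_1$.

\begin{lem}\label{lem:mass}
Suppose that $\sigma=\gl(\sigma_1,\sigma_2)$ is defined. Then there is $C$ such that
\[
m_1(\tau_1^LE)+m_2(\tau_2^RE)\le Cm_\sigma(E)\quad\text{for all }E,
\]
and $u\mapsto\gl(\sigma_1,\sigma_2\{u,0\})$ is continuous for $u>0$. The same holds for $\gl'$, with $\tau_1^R$ in place of $\tau_1^L$.
\end{lem}

\begin{proof}
The heart glued from the $\cP_i(a,a+1]$ is contained in $\cP(a,a+1]$, hence equal to it. So the projections send $\cP(J)$ to $\cP_i(J)$ for each interval $J=(n,n+a]$ or $(n+a,n+1]$ with $n\in\bb Z$.
All three masses are additive over the truncations of $E$ to these intervals, so we may assume $E\in\cP(J)$.
Projecting onto the bisector of the sector of phases $J$ gives $|W_0(E)|\geq\cos(\pi|J|/2)(m_1(\tau_1^LE)+m_2(\tau_2^RE))$. This proves the inequality.

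In particular $\|Z_2\tau_2^R\|_\sigma<\infty$. For $u$ near $1$, (S2) gives a stability condition near $\sigma$ with the central charge of $\gl(\sigma_1,\sigma_2\{u,0\})$. The latter has the same heart as $\sigma$, so the two agree by (S1). This proves continuity at $u=1$, and hence at every $u$.
\end{proof}

\begin{rmk}\label{rmk:lattice}
Let $v_i\colon K_0(\mb D_i)\to\Lambda_i$ be given, with $v_1\Phi$ factoring through $v_2$. Use $v=(v_1\tau_1^L,v_2\tau_2^R)$ on $\mb D$; on a category of morphisms the lattice is thus $\Lambda\oplus\Lambda$.
If $\sigma_i\in\mathsf{Stab}_{\Lambda_i}\mb D_i$, then all central charges constructed from them below factor through $v$. The glued stability conditions have the support property by Lemma \ref{lem:mass}, and so does everything connected to them.
Hence Theorems \ref{thm:mutation}, \ref{thm:comm} and \ref{thm:top} hold, with the same proofs, for stability conditions with the support property.
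\end{rmk}

\section{Deformation property}\label{sc:def}

The slicings which we glue in the next section are not quite compatible with the central charges we need. The aim of this section is to correct such a defect.

\begin{dfn}
An \emph{approximate stability condition} is a pair $(W,\cR)$ of a homomorphism $W\colon K_0(\mb D)\to\bb C$ and a slicing, for which there are $c>0$ and $0<\delta<1/4$ with the following property: every $0\neq E\in\cR(\phi)$ has $W(E)=m\,\e(\psi)$ with $m\geq c$ and $|\psi-\phi|\le\delta$.
\end{dfn}

\begin{prop}\label{prop:straight}
For such a pair there is a unique stability condition $(W,\cQ)$ with $\sd(\cR,\cQ)<1/4$. It is reasonable. We call it the \emph{straightening} of $(W,\cR)$.
\end{prop}

\begin{proof}
Uniqueness follows from (S1). Put $\eta=1/4-\delta$.
If $J$ is an interval of length at most $2\delta+\eta$, then the charges of the semistable objects of $\cR(J)$ lie in a sector of angle $\pi(4\delta+\eta)<\pi$.
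Let $h$ be the component of $W$ along its bisector. It is additive, and $h\geq c'$ on non-zero objects of $\cR(J)$, where $c'>0$ does not depend on $J$.

\emph{A torsion pair.}
Fix $\theta\in\bb R$. Put $q_\theta=\I(\e(-\theta)W)$ and $\mca H_\theta=\cR(\theta-\frac12,\theta+\frac12]$.
In this abelian category let $\mca T_\theta$ consist of the objects all of whose non-zero quotients have $q_\theta>0$. Let $\mca F_\theta$ consist of those all of whose subobjects have $q_\theta\le0$.
Both are closed under extensions, and $\Hom(\mca T_\theta,\mca F_\theta)=0$. Put
\[
\mca H^+=\cR(\theta+\delta,\theta+\tfrac12],\qquad \mca H^0=\cR(\theta-\delta,\theta+\delta],\qquad \mca H^-=\cR(\theta-\tfrac12,\theta-\delta].
\]
In $\mca H_\theta$, upper bounds on phases pass to subobjects and lower bounds pass to quotients. Thus $\mca H^+\subset\mca T_\theta$ and $\mca H^-\subset\mca F_\theta$.
To see that $(\mca T_\theta,\mca F_\theta)$ is a torsion pair, it therefore suffices to decompose each $E\in\mca H^0$.

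We first claim that an object of $\mca H^0$ which is not in $\mca F_\theta$ has a non-zero subobject in $\mca T_\theta$.
For a subobject $S$, let $S^\circ\subset S$ be the part of phases $>\theta-\delta$. Then $S^\circ\in\mca H^0$ and $q_\theta(S^\circ)\geq q_\theta(S)$.
So there are subobjects $S\in\mca H^0$ with $q_\theta(S)>0$. Choose one for which $h(S)$ exceeds the infimum by less than $c'$.
Suppose $S$ has a quotient $N\neq0$ with $q_\theta(N)\le0$. Dividing $N$ by its $\mca H^+$-part, we may assume $N\in\mca H^0$.
The kernel $K$ of $S\to N$ has $q_\theta(K^\circ)>0$. The object $S/K^\circ$ is a quotient of $S$ and an extension of $N$ by an object of $\mca H^-$, so it is a non-zero object of $\mca H^0$.
Then $h(K^\circ)\le h(S)-c'$, a contradiction. Hence $S\in\mca T_\theta$.

Now let $E\in\mca H^0$. Among the subobjects $S\in\mca T_\theta$ with $E/S\in\mca H^0$, choose one for which $h(E/S)$ exceeds the infimum by less than $c'$.
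If $E/S\notin\mca F_\theta$, the claim gives a subobject $0\ne S'\subset E/S$ in $\mca T_\theta$. Enlarging $S'$ by the $\mca H^+$-part of the quotient, we may assume $(E/S)/S'\in\mca H^0$.
Also $S'\in\mca H^0$, since it has no non-zero quotient in $\mca H^-$. So $h(S')\geq c'$, which contradicts the choice of $S$. Thus $E/S\in\mca F_\theta$.

Tilting gives a $t$-structure. Denote its aisle, generated by $\cR(>\theta+\frac12)$ and $\mca T_\theta$, by $\cQ(>\theta)$, and the right orthogonal by $\cQ(\le\theta)$. Then $\cQ(>\theta+1)=\cQ(>\theta)[1]$ and
\begin{equation}\label{eq:sandwich}
\cR(>\theta+\delta)\subset\cQ(>\theta)\subset\cR(>\theta-\delta).
\end{equation}

\emph{Monotonicity.}
We show $\cQ(>\theta')\subset\cQ(>\theta)$ for $\theta<\theta'$. We may assume $\theta'\le\theta+\eta$, so that $\mca E=\cR(\theta-\delta,\theta'+\delta]$ lies in $\mca H_\theta\cap\mca H_{\theta'}$.
Let $E\in\cQ(>\theta')$. Its part of $\cR$-phases $>\theta'+\delta$ lies in both aisles, so we may assume $E\in\mca E\cap\mca T_{\theta'}$.
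Let $T\to E\to F$ be its decomposition for $(\mca T_\theta,\mca F_\theta)$. Both $T$ and $F$ lie in $\mca E$, so $F$ is also a quotient of $E$ in $\mca H_{\theta'}$.
If $F\neq0$, then $q_{\theta'}(F)>0\geq q_\theta(F)$. The phase of $W(F)$, taken in $(\theta-2\delta,\theta'+2\delta]$, is then both $>\theta'$ and $\le\theta$. Hence $F=0$.

\emph{The slicing.}
Put $\cQ(\theta,\theta']=\cQ(>\theta)\cap\cQ(\le\theta')$ and $\cQ(\phi)=\bigcap_{\theta<\phi}\cQ(\theta,\phi]$.
Monotonicity gives the required vanishing of morphisms.
If $\theta'-\theta\le\eta$, a non-zero $E\in\cQ(\theta,\theta']$ lies in $\mca E\cap\mca T_\theta\cap\mca F_{\theta'}$. So $|W(E)|\geq c'$, and $W(E)$ has a phase $\psi(E)\in(\theta,\theta']$.
In particular $W(E)\in\bb R_{\geq c'}\e(\phi)$ for $0\neq E\in\cQ(\phi)$.

By \eqref{eq:sandwich} and monotonicity, it suffices to find HN filtrations for $E\in\cQ(\theta,\theta']$ with $\theta'-\theta\le\eta$.
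Suppose that for each $t\in(\theta,\theta')$ the object $E$ lies in $\cQ(>t)$ or in $\cQ(\le t)$. The first case occurs exactly when $t<\psi(E)$, so $E\in\cQ(\psi(E))$.
Otherwise some $t$ cuts $E$ into non-zero pieces in $\cQ(t,\theta']$ and $\cQ(\theta,t]$, and we repeat the argument on each piece.
There can be at most $h(E)/c'$ pieces, so the process stops. Finally, \eqref{eq:sandwich} gives $\sd(\cR,\cQ)\le\delta$.
\end{proof}

\begin{lem}\label{lem:cont}
Let $(W_y,\cR_y)$ be approximate stability conditions indexed by a topological space. Suppose that, as $y\to y_0$, we have $\sd(\cR_y,\cR_{y_0})\to0$ and $W_y(E)/W_{y_0}(E)\to1$ uniformly over $\cR_{y_0}$-semistable $E$. Then the straightenings are continuous at $y_0$.
\end{lem}

\begin{proof}
Let $\sigma$ be the straightening at $y_0$, and let $E$ be $\sigma$-semistable of phase $\phi$. The charges of its $\cR_{y_0}$-factors $E_j$ have phases within $2\delta$ of $\phi$. So $\cos(2\pi\delta)\sum|W_{y_0}(E_j)|\le|W_{y_0}(E)|$, and hence $\|W_y-W_{y_0}\|_\sigma\to0$.
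By (S2) there are stability conditions with charges $W_y$ which tend to $\sigma$. For $y$ near $y_0$ they are at distance less than $1/4$ from $\cR_y$, so they are the straightenings.
\end{proof}

\section{Construction of a homotopy}\label{sc:path}

We keep the notation of \S2.2. For any $\sigma_1,\sigma_2$ define
\begin{equation}\label{eq:R}
\cR(\phi)=\{E\mid \tau_2^RE\in\cP_2(\phi),\ \tau_1^LE\in\cP_1(\geq\phi),\ \tau_1^RE\in\cP_1(\le\phi)\}.
\end{equation}

\begin{lem}\label{lem:R}
\begin{enumerate}
\item $\cR$ is a slicing. If $\cR'$ is obtained from $\cP_1',\cP_2'$, then $\sd(\cR,\cR')\le\max_i\sd(\cP_i,\cP_i')$.
\item If $\gl(\sigma_1,\sigma_2)$ or $\gl'(\sigma_1,\sigma_2)$ is defined, its heart is $\cR(0,1]$.
\item If $\Phi\cP_2(\phi)\subset\cP_1(\le\phi)$ for all $\phi$, then $\gl(\sigma_1,\sigma_2)=(W_0,\cR)$. In this case $E\in\cR(\phi)$ if and only if $\tau_1^LE\in\cP_1(\phi)$ and $\tau_2^RE\in\cP_2(\phi)$. The map $\gl$ is continuous on the set of such pairs.
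\item If $\Phi\cP_2(\phi)\subset\cP_1(\geq\phi+1)$ for all $\phi$, then (3) holds with $\gl',W_1,\tau_1^R$ in place of $\gl,W_0,\tau_1^L$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mb D_1$ is admissible, $\mb D_1\to\mb D\to\mb D_2$ is a recollement. By \cite[Th\'eor\`eme 1.4.10]{BBD}, the subcategory
$\mb D_{>\phi}=\{E\mid\tau_1^LE\in\cP_1(>\phi),\ \tau_2^RE\in\cP_2(>\phi)\}$
is the aisle of a $t$-structure, with right orthogonal
$\mb D_{\le\phi}=\{E\mid\tau_1^RE\in\cP_1(\le\phi),\ \tau_2^RE\in\cP_2(\le\phi)\}$.
The same holds for $\mb D_{\geq\phi}$ and $\mb D_{<\phi}$. These aisles are nested, and $\cR(\phi)=\mb D_{\geq\phi}\cap\mb D_{\le\phi}$. So there are no morphisms from larger to smaller phases.

Let $\phi_1>\dots>\phi_n$ be the HN phases of $\tau_2^RE$, and filter $E$ using all the aisles $\mb D_{>\phi_j}$ and $\mb D_{\geq\phi_j}$.
The factors lie in the $\cR(\phi_j)$ or belong to the complementary open intervals $J$.
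Since $\tau_2^R$ commutes with the truncations, it kills the factor belonging to $J$. That factor is therefore in $\cP_1(J)$.
As $\cP_1(\phi)\subset\cR(\phi)$, refining by HN filtrations in $\mb D_1$ gives an HN filtration of $E$.
It follows that $\cR(>\phi)=\mb D_{>\phi}$ and $\cR(\le\phi)=\mb D_{\le\phi}$. This gives the distance estimate and (2).

The description of $\cR(\phi)$ in (3) follows from \eqref{eq:tri}. So $(W_0,\cR)$ is a stability condition, and it equals $\gl(\sigma_1,\sigma_2)$ by (2).
Its semistable objects satisfy $|W_0(E)|=m_1(\tau_1^LE)+m_2(\tau_2^RE)$. Together with (1), this gives continuity. The proof of (4) is the same.
\end{proof}

Define
\[
\kappa=\sup_{F\neq0}\frac{m_1(\Phi F)}{m_2(F)},\qquad
\ell=\inf\{t\geq0\mid\Phi\cP_2(\phi)\subset\cP_1[\phi-t,\phi+t]\text{ for all }\phi\}.
\]
By (S3), on a product of components each of these functions is either identically infinite, or finite and continuous.
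The next estimate is the key point. It makes no assumption on the phases of the objects $\Phi F$.

\begin{prop}\label{prop:key}
If $\kappa\le1/4$, then $(W_s,\cR)$ is an approximate stability condition for every $s\in[0,1]$. Its straightening is continuous in $(\sigma_1,\sigma_2,s)$ on the locus $\kappa\le1/4$.
\end{prop}

\begin{proof}
Let $D(z)$ be the distance from $z\in\bb C$ to $\bb R_{\geq0}$. It is subadditive. We claim that
\begin{equation}\label{eq:sub}
D(Z_1(S))\le m_1(M)\quad\text{whenever }S\subset M\text{ in }\cP_1(0,1].
\end{equation}
Intersecting $S$ with the HN filtration of $M$, we may assume $M$ semistable.
If $Z_1(S)$ has non-negative real part, then $D(Z_1(S))=\I Z_1(S)\le\I Z_1(M)$.
Otherwise semistability puts both $Z_1(S)$ and $Z_1(M/S)$ in the closed second quadrant, so $|Z_1(S)|\le|Z_1(M)|$. This proves the claim.

Let $0\neq E\in\cR(\phi)$. Rotating both $\sigma_i$, we may assume $\phi=0$. Put $X=\tau_1^LE$, $F=\tau_2^RE$, $G=\Phi F$ and $m=m_2(F)=Z_2(F)$. Then $m_1(G)\le m/4$.

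Take cohomology with respect to $\cP_1(0,1]$. Since $X\in\cP_1(\geq0)$, we have $H^n(X)=0$ for $n\geq2$ and $H^1(X)\in\cP_1(1)$.
Since $\tau_1^RE\in\cP_1(\le0)$, the triangle \eqref{eq:tri} gives $H^n(X)\cong H^n(G)$ for $n<0$ and $H^0(X)\subset H^0(G)$.
Now $-Z_1(H^1(X))\geq0$, so \eqref{eq:sub} yields $D(Z_1(X))\le m_1(G)$. Thus there is $p\geq0$ with
\[
|Z_1(X)-p|\le m/4,\qquad |W_s(E)-(m+p)|\le m/2 .
\]
If $F\ne0$, the phase of $W_s(E)$ lies in $[-1/6,1/6]$ and $|W_s(E)|\geq m/2+p$. If $F=0$, then $E\in\cP_1(0)$ and $W_s(E)=Z_1(E)$.
As both $\sigma_i$ are reasonable, the first assertion follows.

For continuity we must also bound $m_1(X)$. Let $X'\to X\to X''$ be the truncation with $X'\in\cP_1(>\frac12)$ and $X''\in\cP_1[0,\frac12]$.
By \eqref{eq:sub} we have $m_1(H^0(X'))\le\sqrt2\,|Z_1(H^0(X'))|\le\sqrt2\,m_1(H^0(G))$. Hence $m_1(X')\le\sqrt2\,m_1(G)$.
Also $m_1(X'')\le\sqrt2\,|Z_1(X'')|\le\sqrt2\,(|Z_1(X)|+m_1(X'))$.
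Therefore $m_1(X)$, $m_1(G)$ and $m$ are all at most $4|W_s(E)|$. For other data $(\sigma_1',\sigma_2',s')$ we obtain
\[
|W'_{s'}(E)-W_s(E)|\le\bigl(8\|Z_1'-Z_1\|_{\sigma_1}+4\|Z_2'-Z_2\|_{\sigma_2}+4|s'-s|\bigr)|W_s(E)|.
\]
Lemmas \ref{lem:R}(1) and \ref{lem:cont} complete the proof.
\end{proof}

\begin{dfn}
Let $\Sigma_i$ be components of $\Stabr\mb D_i$ such that $\ell<\infty$ on $\Sigma_1\times\Sigma_2$. The \emph{gluing maps} $\g,\g'\colon\Sigma_1\times\Sigma_2\to\Stabr\mb D$ are
\[
\g(\sigma_1,\sigma_2)=\gl(\sigma_1,\sigma_2\{1,\ell\}),\qquad \g'(\sigma_1,\sigma_2)=\gl'(\sigma_1,\sigma_2\{1,-\ell-1\}).
\]
They are defined and continuous by Lemma \ref{lem:R}(3) and (4).
\end{dfn}

\begin{thm}\label{thm:mutation}
Suppose that $\sigma=\gl(\sigma_1,\sigma_2)$ and $\sigma'=\gl'(\sigma_1',\sigma_2')$ are defined, where $\sigma_i$ and $\sigma_i'$ lie in a component $\Sigma_i$. Then $\ell<\infty$ on $\Sigma_1\times\Sigma_2$, and the following are equivalent:
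\begin{enumerate}
\item[(a)] $\sigma$ and $\sigma'$ are joined by a path;
\item[(b)] $\kappa<\infty$ on $\Sigma_1\times\Sigma_2$;
\item[(c)] $\g$ and $\g'$ are homotopic.
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses for $\gl$ and $\gl'$ bound the phases of $\Phi$ from above and from below, respectively. By (S3), $\ell$ is finite.

Assume (a). By Lemma \ref{lem:mass} and (S3), every $F\in\mb D_2$ satisfies
\[
m_{\sigma_1'}(\Phi F)=m_{\sigma_1'}(\tau_1^RF)\le Cm_{\sigma'}(F)\le C'm_\sigma(F)=C'm_{\sigma_2}(F).
\]
This is (b). The same argument, applied to values of $\g$ and $\g'$, shows that (c) implies (b).

Assume (b) and put $r=\max\{1,4\kappa\}$. Let $\Psi_s(\sigma_1,\sigma_2)$ be the straightening which Proposition \ref{prop:key} attaches to $(\sigma_1,\sigma_2\{r,0\},s)$.
Then $\Psi$ is continuous on the path connected space $\Sigma_1\times\Sigma_2\times[0,1]$.
Whenever $\gl(\sigma_1,\sigma_2)$ is defined, Lemma \ref{lem:R}(2) and (S1) give $\Psi_0(\sigma_1,\sigma_2)=\gl(\sigma_1,\sigma_2\{r,0\})$. The same holds for $\Psi_1$ and $\gl'$.
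So Lemma \ref{lem:mass} joins both $\sigma$ and $\sigma'$ to the image of $\Psi$, which proves (a).
For (c), concatenate the homotopies
\begin{equation}\label{eq:homotopy}
\begin{aligned}
&\gl(\sigma_1,\sigma_2\{u,\ell\}), && u\text{ from }1\text{ to }r,\\
&\Psi_s(\sigma_1,\sigma_2\{1,\ell-s(2\ell+1)\}), && s\text{ from }0\text{ to }1,\\
&\gl'(\sigma_1,\sigma_2\{u,-\ell-1\}), && u\text{ from }r\text{ to }1.
\end{aligned}
\end{equation}
The first and the last are continuous by Lemma \ref{lem:R}.
\end{proof}

\begin{ex}\label{ex:fail}
Condition (b) is not automatic. Let $X$ be the Weil restriction of $\bb P^1_{\bb C}$ to $\bb R$, with its double cover $q\colon\bb P^1_{\bb C}\times\bb P^1_{\bb C}\to X$.
Let $\mca B$ be the category of coherent sheaves on $X$ modulo those of finite length. Since $\operatorname{Pic}X\cong\bb Z$, we have $K_0(\mca B)\cong\bb Z^2$.
Slope stability gives a rational and full stability condition on $\mb D_2=\mb D^b(\mca B)$, with $Z_2=-\deg+\sqrt{-1}\operatorname{rank}$ (cf.\ \cite{MP}).

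Let $\mb D_1=\mb D^b(\bb C(t))$, with a rational stability condition. Let $\Phi F$ be the derived global sections of $q^*F$ on the generic fiber of a ruling.
Let $\mb D$ be the homotopy category of the stable infinity category of triples $(V,F,V\to\Phi F)$. Then $\mb D=\langle\mb D_1,\mb D_2\rangle$ has gluing functor $\Phi$, and $K_0(\mb D)\cong\bb Z^3$.

Since $\Phi\mca B$ lies in degrees $0$ and $1$, both gluings are defined after integer shifts. They are rational and full.
The sheaf $F_n=q_*\mca O(n,-n)$ is semistable of mass $2$, whereas $\Phi F_n$ has total dimension $2n$ for $n\geq1$. So $\kappa=\infty$, and the two gluings lie in different components.
\end{ex}

\section{Commutativity on the category of morphisms}\label{sc:comm}

For $k\in\bb Z$ define functors $\iota_k\colon\ho{\ms C}\to\Mor$ and $p_k\colon\Mor\to\ho{\ms C}$ by
\begin{gather*}
\iota_{-1}x=[0\to x],\quad \iota_0x=[\mathrm{id}\colon x\to x],\quad \iota_1x=[x\to0],\quad \iota_{k+3}=\iota_k[1],\\
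p_{-1}f=y,\quad p_0f=x,\quad p_1f=\mathsf{fib}\,f,\quad p_{k+3}=p_k[-1]\qquad\text{for }[f\colon x\to y].
\end{gather*}
Then $\iota_k\dashv p_k\dashv\iota_{k+1}$, and we have $p_{k-1}\iota_k=p_k\iota_k=\mathrm{id}$ and $p_{k+1}\iota_k=0$. There are distinguished triangles
\begin{equation}\label{eq:rot}
p_{k+1}f\to p_kf\to p_{k-1}f,\qquad \iota_{k+1}p_{k+1}f\to f\to\iota_kp_{k-1}f .
\end{equation}
For each $k$ we get a semiorthogonal decomposition in which $\mb D_1$ and $\mb D_2$ are copies of $\ho{\ms C}$, embedded by $\iota_k$ and $\iota_{k-2}$. It has
\[
\tau_1^L=p_{k-1},\qquad\tau_1^R=p_k,\qquad\tau_2^R=p_{k-2},\qquad\Phi=\mathrm{id}.
\]

Fix a component $\Sigma$ of $\Stabr\ho{\ms C}$. On $\Sigma\times\Sigma$ the function $\ell$ is the distance between the two slicings, and both $\ell$ and $\kappa$ are finite by (S3).
Let $\g_k,\g_k'$ be the gluing maps of the $k$-th decomposition, and put $\g=\g_0$.
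By the construction in \cite{Ka1} we have $d_0^*\sigma=\g_0(\sigma,\sigma)$ and $d_1^*\sigma=\g_0'(\sigma,\sigma)$.

To control base points we need a contractible family of stability conditions. Put
\[
T=\{(w_j)_{j\in\bb Z}\mid w_j\in\bb C^\times,\ w_j=w_{j-1}+w_{j+1},\ \I(\bar w_jw_{j+1})\geq0\}.
\]
The recurrence implies that $w_{j+3}=-w_j$ and that $\I(\bar w_jw_{j+1})$ is independent of $j$.
The coordinates $(w_0,w_1/w_0)$ identify $T$ with the product of $\bb C^\times$ and the closed upper half-plane minus $\{0,1\}$. So its universal cover $\widetilde T$ is contractible.
A point of $\widetilde T$ is a point $w\in T$ together with phases $\psi_j$ of the $w_j$ such that $\psi_j\le\psi_{j+1}$ and $\psi_{j+3}=\psi_j+1$.

Given $\sigma=(Z,\cP)\in\Sigma$, put $W_w=w_kZp_k+w_{k+2}Zp_{k+1}$. This is the unique homomorphism with $W_w\iota_j=w_jZ$ for all $j$. In particular it does not depend on $k$.

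\begin{prop}\label{prop:disc}
For each $\sigma\in\Sigma$ there is a continuous injection $\Theta\colon\widetilde T\to\Stabr\Mor$, with central charges $W_w$, whose image contains $d_0^*\sigma$.
\end{prop}

\begin{proof}
The open sets $U_k=\{\psi_{k+2}-\psi_{k+1}<1/2\}$ cover $\widetilde T$, since three consecutive differences add up to $1$.
On $U_k$ put $\chi=(\psi_{k+1}+\psi_{k+2})/2$ and
\[
\cR_k(\phi)=\{f\mid p_{k+1}f\in\cP(\phi-\chi),\ p_{k-1}f\in\cP(\geq\phi-\psi_k),\ p_kf\in\cP(\le\phi-\psi_k)\}.
\]
This is the slicing \eqref{eq:R} for two rotations of $\sigma$.

Let $0\neq f\in\cR_k(\phi)$, and put $\alpha=\phi-\chi$ and $\beta=\phi-\psi_k$. Then $\alpha\le\beta\le\alpha+1$, and \eqref{eq:rot} gives $p_kf\in\cP[\alpha,\beta]$ and $p_{k-1}f\in\cP[\beta,\alpha+1]$.
We claim that there are $u,u',v\geq0$ with
\[
Z(p_{k+1}f)=(u+u')\e(\alpha),\qquad Z(p_kf)=u\,\e(\alpha)+v\,\e(\beta).
\]
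If $\alpha<\beta<\alpha+1$, these equations determine $u,u',v$. They are non-negative because $Z(p_kf)$ and $Z(p_{k-1}f)=v\,\e(\beta)+u'\e(\alpha+1)$ lie in the corresponding sectors.
If $\beta=\alpha$ take $u=0$, and if $\beta=\alpha+1$ take $u'=0$. Now
\[
W_w(f)=u\,w_{k+1}\e(\alpha)+u'w_{k+2}\e(\alpha)+v\,w_k\e(\beta).
\]
The three terms have phases $\phi-\delta$, $\phi+\delta$ and $\phi$, where $\delta=(\psi_{k+2}-\psi_{k+1})/2<1/4$.
Hence $|W_w(f)|\geq c\,(|Z(p_kf)|+|Z(p_{k+1}f)|)$ for some $c>0$ independent of $f$.
Either $p_{k+1}f$ is semistable, or it is zero and $p_kf\cong p_{k-1}f$ is semistable.
So $(W_w,\cR_k)$ is an approximate stability condition. By Lemma \ref{lem:cont} its straightening is continuous on $U_k$.

We compare these families on $U_k\cap U_{k'}$. For $x\in\cP(\phi)$, the definition shows that $\iota_kx\in\cR_k(\phi+\psi_k)$ and $\iota_{k+1}x,\iota_{k+2}x\in\cR_k(\phi+\chi)$.
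Thus every $\iota_jx$ is $\cR_k$-semistable with phase within $1/4$ of $\phi+\psi_j$, and likewise for $\cR_{k'}$.
Let $f\in\cR_k(\phi)$. The second triangle in \eqref{eq:rot} expresses $f$ as an iterated extension of such objects with $\cR_k$-phases $\geq\phi$. The same triangle for $k-1$ does so with $\cR_k$-phases $\le\phi$.
Hence $\sd(\cR_k,\cR_{k'})\le1/2$, and the two straightenings agree by (S1). They define $\Theta$.

The central charge determines $w$, and adding $2n$ to all $\psi_j$ raises all phases by $2n$. So $\Theta$ is injective.
Finally take $(w_0,w_1,w_2)=(1,-1,-2)$ and $(\psi_0,\psi_1,\psi_2)=(0,1,1)$. Then $(W_w,\cR_0)$ is $d_0^*\sigma$ by Lemma \ref{lem:R}(3).
\end{proof}

Let $\mathsf{sw}$ be the involution of $\Sigma\times\Sigma$ exchanging the factors.

\begin{thm}\label{thm:comm}
The maps $d_0^*$ and $d_1^*$ are homotopic on $\Sigma$. There is a homotopy from $\g$ to $\g\circ\mathsf{sw}$ under which each point $(\sigma,\sigma)$ traces a null-homotopic loop.
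\end{thm}

\begin{proof}
Theorem \ref{thm:mutation} gives $\g_k\simeq\g_k'$. Restricting to the diagonal for $k=0$ proves the first assertion.

By Lemma \ref{lem:R}(4), $f$ is semistable of phase $\phi$ for $\g_k'(\sigma,\tau)$ if and only if $p_kf\in\cP_\sigma(\phi)$ and $p_{k+1}f\in\cP_\tau(\phi+\ell)$. The central charge is $Z_\sigma p_k+\e(-\ell)Z_\tau p_{k+1}$.
Comparing with Lemma \ref{lem:R}(3), and using $p_{k+6}=p_k[-2]$, we find
\[
\g_{k+2}(\tau,\sigma)=\g_k'(\sigma,\tau)\{1,\ell\},\qquad \g_0(\tau,\sigma)=\g_6(\tau,\sigma)\{1,2\}.
\]
Rotation through a continuously varying angle does not change the homotopy class of a map. Therefore
\[
\g_0\simeq\g_2\circ\mathsf{sw}\simeq\g_4\simeq\g_6\circ\mathsf{sw}\simeq\g_0\circ\mathsf{sw}.
\]

At $(\sigma,\sigma)$ we have $\ell=0$ and $r=4$. The central charges occurring in \eqref{eq:homotopy} have the form
\[
(1-s)Zp_{k-1}+sZp_k+u\,\e(-s)Zp_{k-2},\qquad 0\le s\le1,\quad 1\le u\le4 .
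\]
This is $W_w$ with $(w_{k-1},w_k,w_{k+1})=(1-s+u\,\e(-s),\ 1,\ s-u\,\e(-s))$.
These three numbers are non-zero and $\I(\bar w_kw_{k+1})=u\sin\pi s\geq0$, so $w\in T$. Rotations also preserve $T$.
Thus the central charges along the loop traced by $(\sigma,\sigma)$ come from a loop in $T$.
Lift it to a path in $\widetilde T$ starting at $\Theta^{-1}(d_0^*\sigma)$. By (S1), $\Theta$ maps this path to the given loop. The path is closed because $\Theta$ is injective, and it is null-homotopic because $\widetilde T$ is contractible.
\end{proof}

\begin{thm}\label{thm:top}
Assertions (1), (2) and (3) of Theorem \ref{thm:A} hold.
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:comm}, the maps $\g$ and $\g\circ\mathsf{sw}$ induce the same homomorphism on $\pi_n(\Sigma,\sigma)\times\pi_n(\Sigma,\sigma)$.
Writing the groups multiplicatively, put $\alpha_n(a)=\g_*(a,1)=\g_*(1,a)$.
Then $\alpha_n(a)\alpha_n(b)=\g_*(a,b)=\alpha_n(b)\alpha_n(a)$, and $d_0^*$ sends $a$ to $\g_*(a,a)=\alpha_n(a)^2$.

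(2) Use coefficients in $\bb F_2$. For $u\in H^n(\Sigma')$, the bilinear form $b(x,y)=\langle\g^*u,x\times y\rangle$ on $H_*(\Sigma)$ is symmetric.
So $v(x)=b(x,x)$ is linear. It is a class in $H^{n/2}(\Sigma)$, and is zero if $n$ is odd.
The form $b-v\otimes v$ is alternating, hence vanishes on symmetric tensors.
The diagonal $\Delta$ sends every homology class to a symmetric tensor. Therefore $\Delta^*\g^*u=v^2$.

(3) Let $\rho$ be a left homotopy inverse and put $\mu=\rho\circ\g$. Since $\pi_1(d_0^*)$ is injective, $\pi_1(\Sigma)$ is abelian by (1).
For each $n$, twice the homomorphism $\rho_*\alpha_n$ is bijective. Hence $\rho_*\alpha_n$ is bijective, and so is multiplication by $2$ on $\pi_n(\Sigma)$.
In particular the homotopic maps $\mu(-,\sigma)$ and $\mu(\sigma,-)$ are weak equivalences.

By (2), every class in $H^*(\Sigma;\bb F_2)$ is a square. A non-zero class of least positive degree cannot be a square, so $\Sigma$ is $\bb F_2$-acyclic.
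Suppose now that $H_*(\Sigma;\bb Z)$ is finitely generated. Then the Euler characteristic of $\Sigma$ is $1$ over every field.

Let $p$ be an odd prime, let $A=H^*(\Sigma;\bb F_p)$, and let $\theta$ be the automorphism of $A$ induced by $\mu(-,\sigma)$.
The algebra homomorphism $(\theta^{-1}\otimes\theta^{-1})\mu^*\colon A\to A\otimes A$ is a counital coproduct.
By Borel's theorem \cite[Theorem 7.11]{MM}, the finite dimensional algebra $A$ is a tensor product of exterior algebras on odd generators and truncated polynomial algebras on even generators.
These factors have Euler characteristic $0$ and at least $2$, respectively. So there are none, and $A=\bb F_p$.

Thus $\Sigma$ is acyclic over $\bb Z$ and has abelian fundamental group. By the Hurewicz theorem it is weakly contractible.
It is a metrizable manifold modelled on a normed space \cite[Theorem 1.2]{Bri}, so it has the homotopy type of a CW complex \cite{Pal}. Hence it is contractible.
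\end{proof}

\begin{ex}
Let $\ho{\ms C}=\mb D^b(\mb k)^{\oplus3}$ for a field $\mb k$, and send the three generators to $(1,0),(0,1),(1,1)\in\Lambda=\bb Z^2$.
Then $\StabL\ho{\ms C}=\{(x,y,z)\in\bb C^3\mid e^x+e^y=e^z\}$. This is the product of $\bb C$ and the maximal abelian cover of $\bb C\setminus\{0,1\}$, so its fundamental group is free of infinite rank.
Hence $d_0^*$ and $d_1^*$ are not injective on $\pi_1$.
\end{ex}

\section{Optimality}\label{sc:sharp}

We now prove Theorem \ref{thm:B}. In our examples the lattice has finite rank, but the Grothendieck group does not.
Throughout this section $O(1)$ denotes a quantity bounded by an absolute constant.

\subsection{The case of a field}
Let $\ho{\ms C}=\mb D^b(\mb k)$, so that $\Mor$ is the derived category of the $A_2$-quiver. Its indecomposable objects are the $M_k=\iota_k\mb k$, and $\Hom(M_j,M_k)\neq0$ exactly when $k-j\in\{0,1\}$.
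For a central charge $z$ put $\|z\|=\max_k|z(M_k)|$. For a stability condition $\tau$, let $S(\tau)$ be the sum of the largest and the smallest HN phase of $M_0\oplus M_1\oplus M_2$.

Stable objects are indecomposable and generate $K_0$. So at least two of $M_0,M_1,M_2$ are stable.
If $A$ and $B$ are two stable ones, the third is an extension of shifts of $A$ and $B$ by at most one. Hence
\begin{equation}\label{eq:S}
S(\tau)=\phi_\tau(A)+\phi_\tau(B)+O(1).
\end{equation}
Recall also that stability of an object is an open condition and semistability is a closed one.

\begin{lem}\label{lem:A2}
Let $\tau_y$ be a continuous family over a connected space, with central charges $z_y$.
\begin{enumerate}
\item If $y\in[0,1]$ and $z_y$ is affine in $y$, then $S(\tau_y)=\mathrm{const}+O(1)$.
\item Suppose $\|z_y-z\|\le\|z\|/100$ for a fixed $z$ and all $y$. Then either $S(\tau_y)=\mathrm{const}+O(1)$, or some $A=M_k$ is stable for all $y$ and $S(\tau_y)=\phi_{\tau_y}(A)+\mathrm{const}+O(1)$.
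\end{enumerate}
\end{lem}

\begin{proof}
(1) If $M_k$ is strictly semistable, then $M_{k-1}$ and $M_{k+1}$ are stable of the same phase. So the quadratic polynomial $\I(\overline{z_y(M_0)}z_y(M_1))$ vanishes at that point.
If it vanishes identically, these two phases remain equal nearby, and the set of stable objects never changes.
In either case the set of stable objects is constant on each of at most three open intervals whose closures cover $[0,1]$. On each interval their phases vary by at most $1$. Now use \eqref{eq:S}.

(2) Choose $A=M_k$, with $0\le k\le2$, minimizing $|z(M_k)|$. Then $z(M_{k+1})$ and $z(M_{k+2})$ have length at least $\|z\|/2$, and the angle between them is at most $\pi/3$.

Suppose $A$ is not stable at some $y_0$, and let $\cP$ be the slicing there. Its stable objects are shifts of $M_{k+1}$ and $M_{k+2}$, so $(z_y,\cP)$ is an approximate stability condition for all $y$.
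By Lemma \ref{lem:cont} and (S1), its straightening is $\tau_y$. This gives the first alternative.

Suppose $A$ is always stable. The open sets on which $M_{k+1}$, respectively $M_{k+2}$, is stable cover the parameter space.
On their intersection $0<\phi(M_{k+2})-\phi(M_{k+1})<1$. So the functions
\[
\phi(M_{k+1})\qquad\text{and}\qquad\phi(M_{k+2})-\tfrac1\pi\operatorname{Arg}\bigl(z_y(M_{k+2})/z_y(M_{k+1})\bigr)
\]
agree there, where $\operatorname{Arg}$ is the principal value. They patch to a continuous phase of $z_y(M_{k+1})$, which varies by less than $1$. By \eqref{eq:S} the second alternative holds.
\end{proof}

\subsection{Construction of the category}
Let $K$ be a finite connected simplicial complex with vertex set $V$, and let $\dist$ be the graph distance on $V$. Put
\[
L=\{\psi\in\bb R^V\mid|\psi_j-\psi_l|\le\tfrac3{10}\dist(j,l)\text{ for all }j,l\}.
\]
A function on a non-empty subset of $V$ satisfying these inequalities extends to an element of $L$, continuously in the given values, by the formula $\min_j(\psi_j+\frac3{10}\dist(j,\cdot))$.

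Put $B=V\times\{0,\frac12\}$, $\epsilon=1/(100|B|)$ and $Y=L\times[\epsilon^3,1]^B$. For $b=(l,t)\in B$ put $x_b(\psi)=\cos\pi(\psi_l-t)$, and define
\[
f\colon Y\to\bb R^B,\qquad f(\psi,r)=(r_bx_b(\psi))_{b\in B}.
\]
The translation $y=(\psi,r)\mapsto y+1=(\psi+1,r)$ changes the sign of $f$ and has compact quotient. The set $Y_0=f^{-1}(\bb Q^B)$ is dense in $Y$.

Let $\ms C$ be the direct sum, indexed by $Y_0$, of copies of the infinity category of perfect complexes over $\mb k$.
Let $v$ send the generator of the $y$-th copy to $N_yf(y)\in\bb Z^B$, where $N_y$ is a positive integer clearing denominators. Let $\Lambda$ be the image of $v$; it spans $\bb R^B$.

For a point $p\in K$ with barycentric coordinates $(p_l)$, define $Z_p\colon\bb R^B\to\bb C$ by
\[
Z_p(f)=\sum_lp_l\,(f_{(l,0)}+\sqrt{-1}f_{(l,1/2)}).
\]
For $\psi\in L$, the values $\psi_l$ with $p_l\neq0$ lie within $2/5$ of a common $m\in\frac12\bb Z$. So all non-zero terms of $Z_p(f(y))$ lie in the open half-plane centered on $\e(m)$.
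Hence $Z_p(f(y))\neq0$, and it has a unique phase $\phi_p(y)$ with $|\phi_p(y)-\psi_l|<1$ whenever $p_l\ne0$.
This phase is continuous in $(p,y)$, and $\phi_p(y+1)=\phi_p(y)+1$.
Give the $y$-th generator the phase $\phi_p(y)$. By compactness this defines a stability condition with the support property, and we obtain a continuous map
\[
\gamma\colon K\to\StabL\ho{\ms C}.
\]

Let $\Sigma'$ be the component of $\mathsf{Stab}_{\Lambda\oplus\Lambda}\Mor$ containing $d_0^*\gamma(K)$.
Restrict $\rho\in\Sigma'$ to the $y$-th summand and divide the central charge by $N_y$. This gives a stability condition $\tau_y$ on the derived category of the $A_2$-quiver. Its central charge has the form
\[
z_y=\sum_{b\in B}r_bx_b(\psi)z_b ,
\]
where the $z_b$ depend only on $\rho$.

\begin{lem}\label{lem:extend}
For every $\rho\in\Sigma'$, the family $\tau_y$ extends continuously to $Y$, and $\tau_{y+1}=\tau_y\{1,1\}$.
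\end{lem}

\begin{proof}
This holds on $d_0^*\gamma(K)$. Suppose it holds for $\rho=(Z,\cP)$, and let $\rho'=(Z',\cP')$ satisfy $\|Z'-Z\|_\rho\le1/2$ and $\sd(\cP,\cP')<1/4$.
Then $|z_y'(A)-z_y(A)|\le|z_y(A)|/2$ for all $\tau_y$-stable $A$ when $y\in Y_0$. By density and openness of stability, the same holds for all $y\in Y$.
So $z_y'$ and the slicing of $\tau_y$ form an approximate stability condition. By Lemma \ref{lem:cont}, its straightening is the required extension of $\tau_y'$.
In view of (S3), the assertion therefore holds on an open and closed subset of $\Sigma'$.
\end{proof}

Put $F_\rho(\psi)=S(\tau_{(\psi,\mb 1)})$, where $\mb 1=(1,\dots,1)$.

\begin{prop}\label{prop:cycle}
For every $\rho\in\Sigma'$ there is an integral $0$-chain $\nu$ of degree $2$ on $K$ such that
\begin{equation}\label{eq:nu}
F_\rho(\psi)-F_\rho(0)=\langle\nu,\psi\rangle+O(1)\qquad\text{for all }\psi\in L .
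\end{equation}
\end{prop}

\begin{proof}
Write $F=F_\rho$. Since $z_y$ is linear in $r$, Lemma \ref{lem:A2}(1) gives $S(\tau_{(\psi,r)})=F(\psi)+O(1)$ for every $r$.

Let $\psi,\psi'\in L$ with $\|\psi-\psi'\|_\infty\le1/2$. For $u\in[0,1]$ write $(1-u)\e(\psi_l)+u\,\e(\psi_l')=r_l^u\e(\psi_l^u)$, with $\psi^u_l$ between $\psi_l$ and $\psi_l'$. Then $1/\sqrt2\le r_l^u\le1$.
As a function of $(\psi_l,\psi_l')$, the phase $\psi_l^u$ is non-decreasing in each variable and commutes with translations. It is therefore $1$-Lipschitz for the maximum norm, and so $\psi^u\in L$.
Thus the segment from $f(\psi,\mb 1)$ to $f(\psi',\mb 1)$ lifts to $Y$. By Lemmas \ref{lem:A2}(1) and \ref{lem:extend} and the convexity of $L$,
\begin{equation}\label{eq:coarse}
F(\psi')=F(\psi)+O(1)\ \text{ if }\|\psi-\psi'\|_\infty\le1,\qquad F(\psi+t)=F(\psi)+2t+O(1)\ \text{ for }t\in\bb R.
\end{equation}

Choose $a=(i,t_a)\in B$ with $\|z_a\|$ maximal. By \eqref{eq:coarse} it suffices to find $j\in V$ and $n\in\{0,\pm1\}$ with
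\begin{equation}\label{eq:goal}
F(\psi)=n\psi_j+\mathrm{const}+O(1)\qquad\text{whenever }\psi_i=t_a .
\end{equation}
Indeed, we can then take $\nu=2[i]+n([j]-[i])$.

Let $Y'\subset Y$ be the convex subset given by $\psi_i=t_a$, $r_a=1$ and $r_b\le\epsilon$ for $b\neq a$. On it $\|z_y-z_a\|\le\|z_a\|/100$, so Lemma \ref{lem:A2}(2) applies.
Its first alternative gives \eqref{eq:goal} with $n=0$. In the second, the function $\lambda(y)=z_y(A)$ has no zero on $Y'$, and $F(\psi)$ equals a continuous phase of $\lambda(\psi,r)$ up to $\mathrm{const}+O(1)$.
Put $\mu_a=z_a(A)$, and put $\mu_b=\epsilon^2z_b(A)$ for the indices $b$ over vertices other than $i$. The remaining index over $i$ has $x_b=0$ on $Y'$. Hence
\[
\lambda=\mu_a+\sum_b\epsilon^{-2}r_bx_b\mu_b .
\]
If all these vectors lie on one real line, the phase of $\lambda$ is constant.
Otherwise choose two of them whose determinant has maximal absolute value, and use them as a real basis of $\bb C$. By Cramer's rule all the vectors have coordinates in $[-1,1]$.
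A change of real basis alters a continuous phase only by a sign and by $\mathrm{const}+O(1)$.

If $\mu_a$ belongs to the basis, take $r_b=\epsilon^3$ for all $b\ne a$. Then $\lambda$ stays in a half-plane, and \eqref{eq:goal} holds with $n=0$.
Otherwise the basis is $\mu_b,\mu_c$, where $b=(j,t_b)$ and $c=(l,t_c)$. Take $r_b=r_c=\epsilon$, and let the other coordinates of $r$, except $r_a$, be $\epsilon^2$.
Then the coordinates of $\epsilon\lambda$ differ from $x_b$ and $x_c$ by at most $1/100$. There are three cases.

\emph{Case 1: $\dist(j,l)\le1$ and $t_b\neq t_c$.} Say $t_b=0$. Then $\epsilon\lambda$ is at distance at most $3\pi/10+1/50<1$ from $(\cos\pi\psi_j,\sin\pi\psi_j)$. So \eqref{eq:goal} holds with $n=\pm1$.

\emph{Case 2: one of $j,l$ is adjacent to $i$.} Say $j$ is. On the convex set where $\psi_j=t_a+1/4$, the function $x_b$ is a constant $\pm1/\sqrt2$. So $\lambda$ stays in a half-plane there.
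Fix $\psi^0$ in this set. For any $\psi\in L$ with $\psi_i=t_a$, the pointwise median of $\psi-1$, $\psi^0$ and $\psi+1$ also lies in it. By \eqref{eq:coarse}, we get \eqref{eq:goal} with $n=0$.

\emph{Case 3: neither of the above.} Then $j\neq l$, and both have distance at least $2$ from $i$. Moreover $\dist(j,l)\geq2$ or $t_b=t_c$.
Let $(\psi_j,\psi_l)$ range over the square with center $(\frac12-t_b,\frac12-t_c)$ and side $1/10$.
Together with $\psi_i=t_a$, these values satisfy the inequalities defining $L$, so they extend continuously to elements of $L$.
The function $x_b$ takes the values $\pm\sin(\pi/20)$ on one pair of opposite sides, and $x_c$ does so on the other pair.
Since $\sin(\pi/20)>1/100$, the Poincar\'e--Miranda theorem gives a zero of $\lambda$. So this case does not occur.
\end{proof}

\begin{thm}\label{thm:sharp}
Apply the construction to a sufficiently fine subdivision of $K$. Then the kernel of $\pi_1(d_0^*\circ\gamma)$ is exactly $\{a\in\pi_1(K)\mid 2[a]=0\text{ in }H_1(K;\bb Z)\}$. For any other $\ms C$, $\Lambda$ and $\gamma$, the kernel contains this subgroup.
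\end{thm}

\begin{proof}
For any $\gamma$, the homomorphism $\alpha_1\gamma_*$ has abelian image, so it factors through $H_1(K;\bb Z)$. Hence $d_0^*\circ\gamma$ kills $a$ if $2[a]=0$. We prove the converse for our example.

We use the duality theorem for minimum cost flows, together with integrality of an optimal flow. It says that for an integral $0$-chain $\nu$ of degree $0$ on a connected graph, the least $\ell^1$-norm of an integral $1$-chain with boundary $\nu$ equals the maximum of $\langle\nu,\psi\rangle$ over $1$-Lipschitz functions $\psi$.

Choose $\nu(\rho)$ as in \eqref{eq:nu} for each $\rho\in\Sigma'$.
If the slicings of $\rho$ and $\rho'$ are at distance at most $1$, then $|F_\rho-F_{\rho'}|\le2$.
If $\rho=d_0^*\gamma(p)$ and $l$ is a vertex of a simplex containing $p$, then $F_\rho(\psi)=2\psi_l+O(1)$.
So there is an absolute constant $C$ such that, in these two situations respectively,
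\[
\nu(\rho')-\nu(\rho)=\partial\xi\qquad\text{and}\qquad\nu(\rho)-2[l]=\partial\zeta
\]
for integral $1$-chains $\xi$ and $\zeta$ of norm at most $C$.
Since $C$ does not depend on the triangulation, we may assume from the start that $K$ is so finely subdivided that every integral $1$-cycle of norm at most $3C+2$ is a boundary.

Let $G\supset H_1(K;\bb Z)$ be the group of $1$-chains modulo boundaries. The class of $\xi$ in $G$ depends only on $(\rho,\rho')$, and it satisfies the cocycle identity on triples at mutual distance at most $1$.
Singular simplices of $\sd$-diameter at most $1$ compute the homology of $\Sigma'$. So we obtain a homomorphism $w\colon\pi_1(\Sigma')\to G$.

Represent $a\in\pi_1(K)$ by an edge loop, and subdivide it finely by points $p_m$. Let $l_m$ be a vertex nearest to $p_m$ on the loop, and put $\rho_m=d_0^*\gamma(p_m)$.
Let $\xi_m$ be the chain for $(\rho_m,\rho_{m+1})$ and $\zeta_m$ the chain for $(\rho_m,l_m)$. Then
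\[
\xi_m-\zeta_{m+1}+\zeta_m-2[l_m,l_{m+1}]
\]
is a cycle of norm at most $3C+2$, where $[l,l]=0$. Hence it is a boundary.
Summing over $m$ gives $w((d_0^*\circ\gamma)_*a)=2[a]$. So $d_0^*\circ\gamma$ kills $a$ only if $2[a]=0$.
\end{proof}

\begin{rmk}
Let $K$ be a circle. Then $w$ takes values in $H_1(K;\bb Z)=\bb Z$, and the loop $d_0^*\circ\gamma$ has $w=2$. It has infinite order and is not an $n$-th power for any $n>2$. So the factor $2$ in Theorem \ref{thm:A}(1) cannot be increased.
\end{rmk}

\end{document}
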